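# Sure early selection by best subsets: the optimal margin and the exact Gaussian threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Wu proved that best subset selection of size $s$, at most the true sparsity $k$, makes no false discovery when a projected signal margin exceeds $C\sigma\sqrt{\log p}$, provided $k\lesssim\log p$. They left denser regimes open. We remove the sparsity restriction and show that the margin required over all designs is of order $\sigma\sqrt{\log p+\log\binom ks}$. We obtain the exact constant when the first term dominates. For Gaussian designs we find the exact sample size at which the best $s$-subset stops making false discoveries. This includes linear sparsity, where the first false discovery comes as early as it does for the Lasso, to first order on the logarithmic scale.

## 1. Setting and previous results

Let $y=\mu+\xi$ with $\mu=X\beta$, design $X\in\mathbb R^{n\times p}$ and noise $\xi$. Let $S^*$ be the support of $\beta$, and put $k=|S^*|$ and $q=p-k\ge1$. Variables in $S^*$ are *true* and the others are *false*. A set is *clean* if it is contained in $S^*$.

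Let $P_S$ project onto the span of the columns indexed by $S$, and put $L_S=\|(I-P_S)y\|^2$. Fix $1\le s\le k$. A *best $s$-subset* attains $L_*=\min_{|S|=s}L_S$.

For an $s$-set $S$ with true part $A=S\cap S^*$ and $t\ge1$ false variables, the margin of Zhu and Wu [1] is
$$
\mathfrak m(S)=\frac1{\sqrt t}\Big(\max_{A\subset S'\subseteq S^*,\ |S'|=s}\|(P_{S'}-P_A)\mu\|-\|(P_S-P_A)\mu\|\Big).
$$
Let $\mathfrak m_*$ be its minimum over such $S$. For $0\le\eta<1$, the near-best subsets are
$$\mathbb S(s,\eta)=\{S:|S|=s,\ L_S\le L_*+\eta\,\mathfrak m_*^2\}.$$
We write "whp" for "with probability tending to one".

To my knowledge, the best previous results for $s<k$ are those of [1].

* **Fixed design** [1, Theorem 2.1]. If $k\lesssim\log p$, the noise is i.i.d. sub-Gaussian of scale $\sigma$, and $\mathfrak m_*\ge C\sigma\sqrt{\log p}/(1-\eta)$ for an unspecified $C>8$, then whp every member of $\mathbb S(s,\eta)$ is clean. Theorems 2.2 and 2.3 there show that the order $\sqrt{\log p}$ is needed.
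* **Gaussian design** [1, Theorems 2.1 and 2.4]. For i.i.d. $N(0,1)$ entries and nonzero coefficients equal to $1$, the early path is clean if $k\lesssim\log p$ and $n\gtrsim(k\log p)^2+\sigma^2\log p$.

Section 5 of [1] asks for necessary and sufficient conditions under linear sparsity.

More is known for exact recovery. Margin conditions appear in [2, 3], a sharp constant for Gaussian designs with $s=k=O(\log p)$ appears in [4], and penalized criteria are treated in [5].

For the Lasso with Gaussian design, Wainwright [6] found the recovery threshold $n\sim2k\log q$, and Su, Bogdan and Candès [7] showed that false discoveries occur early under linear sparsity. In that regime, with strong equal signals, Su [8] proved that the first false variable of the Lasso, least angle regression and forward stepwise has rank $\exp\{(1+o_P(1))\sqrt{2n\log p/k}\}$.

## 2. New results

### Arbitrary designs

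Put $N=\binom{k}{s-1}$.

**Theorem 1.** Suppose that $\sigma>0$ and $\mathbb E e^{\langle u,\xi\rangle}\le e^{\sigma^2\|u\|^2/2}$ for all $u$. For $0<\delta<1$ let
$$\theta_1=\sqrt{2\log(3N/\delta)},\qquad \theta_2=1+\sqrt{2\log(3qN/\delta)}.$$
With probability at least $1-\delta$, every unclean $s$-set with $\mathfrak m(S)\ge\sigma(\theta_1+\theta_2)$ satisfies
$$L_S-L_*\ge|S\setminus S^*|\,\big[(\mathfrak m(S)-\sigma\theta_1)^2-\sigma^2\theta_2^2\big].\tag{1}$$
On this event every member of $\mathbb S(s,\eta)$ is clean, provided
$$\mathfrak m_*\ge\frac{\sigma\theta_2}{\sqrt{1-\eta}}+\frac{2\sigma\theta_1}{1-\eta}.\tag{2}$$

**Theorem 2.** Let $n=p\to\infty$ and $\xi\sim N(0,\sigma^2I)$ with $\sigma>0$. Let $1\le s\le k\le p/2$ be arbitrary sequences.

(a) Fix $\epsilon\in(0,1)$ and $\eta\in[0,1)$. There are invertible $X$ and $\beta$ with $k$ nonzero entries such that
$$\mathfrak m_*\ge(1-\epsilon)\,\sigma\sqrt{2\log q/(1-\eta)}$$
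and whp $\mathbb S(s,\eta)$ contains an unclean set.

(b) For a universal $c>0$, there are invertible $X$ and $\beta$ with $k$ nonzero entries such that
$$\mathfrak m_*\ge c\,\sigma\sqrt{\log p+\log\tbinom ks}$$
and whp every best $s$-subset is unclean.

When $k\lesssim\log p$, Theorem 1 recovers the main theorem of [1], and it does not need independent noise coordinates. Since $N\le k\binom ks$, the two theorems also give the following for $k\le p/2$.

* The smallest margin that guarantees a clean best subset for all designs has order $\sigma\sqrt{\log p+\log\binom ks}$. The rate $\sigma\sqrt{\log p}$ is therefore valid **if and only if** $\log\binom ks=O(\log p)$.
* If $\log N=o(\log p)$, the threshold is exactly $(1+o(1))\,\sigma\sqrt{2\log p/(1-\eta)}$. This improves both the constant and the dependence on $\eta$ in [1].

### Gaussian designs

Now let $X$ have i.i.d. $N(0,1)$ entries, independent of $\xi\sim N(0,\sigma^2I)$. As in [1, 8], the nonzero coefficients have equal magnitude. By scaling and symmetry we take them to be $1$. The noise level $\sigma\ge0$ may vary arbitrarily with $p$. Put
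$$v_j=k-j+\sigma^2,\qquad\lambda=\sqrt{2\log q},\qquad z=\sqrt{2\log(k/s)},\qquad\Delta=\lambda-z.$$
Define $n^*=\max(n_1,n_2)$, where
$$n_1=v_s\Delta^2,\qquad n_2=\frac{s\,\big(\sqrt{2\log(q/s)}-z\big)^2}{\log(1+s/v_s)},$$
and $n_2=0$ if $q\le k$.

**Theorem 3 (exact threshold).** Suppose that $k\to\infty$, $\limsup k/p<1$, $\limsup s/k<1$ and $\liminf\Delta>0$. Fix $\epsilon\in(0,1)$.

(a) If $n\ge(1+\epsilon)n^*$, then whp every best $s$-subset is clean. If also $s=o(k)$, this holds simultaneously for all sizes $1,\dots,s$.

(b) If $s+\epsilon k\le n\le(1-\epsilon)n^*$, then whp every best $s$-subset is unclean.

For example, if $s/k\to\alpha\in(0,1)$, then
$$n^*\sim\max\Big\{2v_s\log p,\ \frac{2s\log(p/k)}{\log(1+s/v_s)}\Big\}.$$
The first term comes from a single false variable, and the second from a wholly false model. Under linear sparsity the threshold is $2(k-s+\sigma^2)\log p$.

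**Theorem 4 (whole path).** Suppose that $p\to\infty$ and $\limsup k/p<1$. Fix $\epsilon\in(0,1)$.

(a) If $\sqrt n\ge(1+\epsilon)\big(\sqrt{2v_0\log(qk)}+\sigma\sqrt{2\log k}\big)$, then whp all best subsets of all sizes $1,\dots,k$ are clean.

(b) If $k\to\infty$ and $n\le(1-\epsilon)2v_0\log q$, then whp one of them is unclean.

Thus $n\asymp(k+\sigma^2)\log p$ is necessary and sufficient for a clean path. When $k\to\infty$ and $k=p^{o(1)}$, the threshold is exactly $2(k+\sigma^2)\log p$.

**Corollary 5.** Let $s_{\rm first}$ be the smallest size at which some best subset is unclean.

(a) If $k/p$ has a limit in $(0,1)$ and $n/(k+\sigma^2)$ has a limit in $(0,\infty)$, then
$$\log s_{\rm first}=(1+o_P(1))\sqrt{2n\log p/(k+\sigma^2)}.$$

(b) If $k=p^{\vartheta+o(1)}$ and $n\sim2r(k+\sigma^2)\log p$, with $0<\vartheta<1$ and $(1-\sqrt\vartheta)^2<r<1$, then
$$s_{\rm first}=p^{\vartheta-(1-\sqrt r)^2+o_P(1)}.$$

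For $\sigma^2=o(k)$, part (a) is the formula that Su [8] proved for the Lasso. Together with Theorems 1–3, this answers the linear sparsity question of [1], both for the worst-case margin and for Gaussian designs.

**Scope.** The designs in Theorem 2 are badly conditioned, which the setting of [1] permits. Theorem 3 excludes $s/k\to1$. When $\log k\asymp\log p$, the two sample sizes in Theorem 4 differ by a factor that is asymptotically less than $6$.

## 3. Proof of Theorem 1

We use the feature swap of [1], but compare norms of projections before squaring them.

First, $\binom k{s-t}\le N^t$ for $1\le t\le s$. This is trivial for $t=1$. For $t\ge2$ we have $N\ge k$, and each $(s-t)$-set arises by deleting $t-1$ elements from an $(s-1)$-set.

For each $A\subset S^*$ of size $s-t$, fix a maximizer $S'$ in the definition of the margin. It depends only on $A$. Put $V_A=P_{S'}-P_A$ and $\nu_A=V_A\mu/\|V_A\mu\|$, with $\nu_A=0$ if $V_A\mu=0$. For an $s$-set $S$ with true part $A$, put $U_S=P_S-P_A$. This is a projection of rank at most $t$.

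The inequality of Hsu, Kakade and Zhang [9] gives
$$\mathbb P\{\|U_S\xi\|^2>\sigma^2(t+2\sqrt{tx}+2x)\}\le e^{-x}.$$
Together with the sub-Gaussian tail bound, it yields
$$\mathbb P\{\langle\nu_A,\xi\rangle<-\sigma\sqrt t\,\theta_1\}\le\Big(\frac{\delta}{3N}\Big)^t,\qquad
\mathbb P\{\|U_S\xi\|>\sigma\sqrt t\,\theta_2\}\le\Big(\frac{\delta}{3qN}\Big)^t.$$
For each $t$ there are at most $N^t$ sets $A$ and $(qN)^t$ sets $S$. Hence, outside an event of probability $2\sum_{t\ge1}(\delta/3)^t\le\delta$, all of them satisfy
$$\|V_Ay\|\ge\|U_S\mu\|+\sqrt t\,(\mathfrak m(S)-\sigma\theta_1),\qquad\|U_Sy\|\le\|U_S\mu\|+\sqrt t\,\sigma\theta_2.$$

Now $L_S-L_*\ge L_S-L_{S'}=\|V_Ay\|^2-\|U_Sy\|^2$. Since $(u+x)^2-(u+x')^2\ge x^2-x'^2$ for $u\ge0$ and $x\ge x'\ge0$, we obtain (1).

Finally, (2) implies $(1-\eta)\mathfrak m_*^2\ge2\sigma\theta_1\mathfrak m_*+\sigma^2\theta_2^2$. The right side of (1) then exceeds $\eta\,\mathfrak m_*^2$. ∎

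## 4. Proof of Theorem 2

Take $\sigma=1$. We use two elementary devices.

**Limits of designs.** Suppose that invertible designs $X^\tau$ satisfy $P_S^\tau\to P_S$ as $\tau\to0$ for all $|S|\le s$, and that $\mu$ lies in the span of the true columns for every $\tau$. Perturb $\mu$ within that span, by an amount tending to zero, so that all $k$ coefficients are nonzero. The margins converge, and so do the losses for each fixed $\xi$. By Fatou's lemma, it suffices to prove strict inequalities for the limiting projections, and then take $\tau$ small for each $p$.

**The moment curve.** Given linearly independent $f_1,\dots,f_K$, put
$$u_i=\sum_{j=1}^K(i\tau)^{j-1}f_j,\qquad i=1,\dots,K.$$
These vectors have the same span as the $f_j$. Taking divided differences shows that the span of any $j$ of them has a basis converging to $f_1,\dots,f_j$.

### Part (a)

Let $f_1,\dots,f_k$ and the $q$ false columns form an orthonormal basis. Take $u_1,\dots,u_k$ as the true columns, and let
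$$\mu=b(f_1+\dots+f_s),\qquad b=(1-\epsilon/2)\sqrt{2\log q/(1-\eta)}.$$
In the limit every margin equals $b$, and all clean $s$-sets have the same loss $L^0$. The best set $S$ with one false variable satisfies, whp,
$$L_S-L^0=(b+O_P(1))^2-(2+o_P(1))\log q<\eta b^2.$$
So either $S\in\mathbb S(s,\eta)$ or a best subset is itself unclean. For $\eta=0$, the display shows that every best subset is unclean.

### Part (b)

Let $C_0$ be a large constant. If $\log\binom ks\le C_0\log p$, use part (a) with $\eta=0$. Otherwise $\min(s,k-s)>C_0$. Write
$$s=2m+1+a_1,\qquad k=2K+a_1+a_2,\qquad a_1,a_2\in\{0,1\},$$
and put
$$\ell=\min(m,K-m),\qquad b=c_1\sqrt{\ell\log(eK/\ell)},$$
where $c_1$ is a small constant. Then $\ell\ge C_0/2-1$ and $b^2\asymp\log p+\log\binom ks$.

We first build a false column that explains none of the remaining signal, but explains the selection bias in the noise. We then embed it in a design where every margin is large.

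**Step 1: the core.** Let $e_0,\dots,e_K$ be orthonormal and put $\mu_0=b(\ell e_0+e_1+\dots+e_K)$. Define $w_1,\dots,w_K$ and $x$ as follows.

* Type 1, if $\ell=K-m$: $w_i=e_i$ and $x=e_0-e_1-\dots-e_K$.
* Type 2, otherwise, so that $\ell=m$: $w_i=e_0+e_i$ and $x=e_0$.

In both types $w_1,\dots,w_K,x$ are linearly independent. For $I\subseteq[K]$, let $Q_I$ project onto the span of $\{w_i\}_{i\in I}$, and let $Q_I^+$ project onto the span with $x$ added. Write $\nu_i=\langle\nu,e_i\rangle$. In type 1,
$$\|Q_I\nu\|^2=\sum_{i\in I}\nu_i^2,\qquad\|Q_I^+\nu\|^2=\|Q_I\nu\|^2+\frac{(\nu_0-\sum_{i\in[K]\setminus I}\nu_i)^2}{K-|I|+1}.\tag{3}$$
In type 2,
$$\|Q_I^+\nu\|^2=\nu_0^2+\sum_{i\in I}\nu_i^2,\qquad\|Q_I\nu\|^2=\|Q_I^+\nu\|^2-\frac{(\nu_0-\sum_{i\in I}\nu_i)^2}{|I|+1}.\tag{4}$$
Consequently, for $|I|=m$ and $i\notin I$,
$$(Q_I^+-Q_I)\mu_0=0,\qquad\|(Q_{I\cup\{i\}}-Q_I)\mu_0\|\ge b/\sqrt2.\tag{5}$$

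**Step 2: the noise favours $x$.** Put $g_i=\langle\xi,e_i\rangle$. Let $\mathcal E$ be the event that

* $|g_i|\le b/2$ for all $0\le i\le K$;
* the $\ell$ largest of $g_1,\dots,g_K$ sum to at least $4b\sqrt\ell$, and the $\ell$ smallest sum to at most $-4b\sqrt\ell$.

This event holds whp. For the second requirement, take $\ell$ disjoint blocks of size $\lfloor K/\ell\rfloor\ge2$. The sum of the block maxima has variance at most $\ell$, and mean at least $8b\sqrt\ell$ if $c_1$ is small. Chebyshev's inequality and symmetry apply. For the first requirement, note that $K\le(eK/\ell)^{1+\log\ell}\le e^{b^2/16}$ if $C_0$ is large, and use a union bound.

Let $\nu=\mu_0+\xi$, and let $I$ index the $m$ largest of $g_1,\dots,g_K$. We claim that on $\mathcal E$,
$$\|Q_I^+\nu\|^2\ge\|Q_J\nu\|^2+\tfrac34b^2\qquad\text{for all }|J|=m+1.\tag{6}$$
Delete one element of $J$ to get $J'$, and put $D=\sum_Ig_i-\sum_{J'}g_i\ge0$. We have $\nu_i\in[b/2,3b/2]$ for $i\ge1$. Matching $I$ and $J'$ in sorted order therefore gives
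$$\sum_I\nu_i^2-\sum_J\nu_i^2\ge bD-\tfrac94b^2.$$

In type 1, the fraction in (3) is at least $b^2(4\sqrt\ell-\frac12)^2/(\ell+1)\ge4b^2$, which proves (6).

In type 2, (6) is immediate if $D\ge3b$. Otherwise
$$\sum_J\nu_i-\nu_0=b+\sum_Jg_i-g_0\ge\sum_{J'}g_i\ge b(4\sqrt\ell-3).$$
The fraction in (4) for $J$ is then at least $4b^2$, since $\ell\ge4$. Again (6) follows.

**Step 3: the design.** Complete $e_0,\dots,e_K$ to an orthonormal basis of $\mathbb R^p$ with $f_1,\dots,f_{K-1}$, with $d_1,\dots,d_q$, with a vector $h$ if $a_1=1$, and with a vector $h'$ if $a_2=1$. Put $f_K=e_0$ and form $u_1,\dots,u_K$.

The true columns are the $K$ pairs $\pm w_i+\tau u_i$, together with $h$ and $h'$ when present. The false columns are $x+\tau d_1,d_2,\dots,d_q$. The design is invertible. For a large $M$ to be chosen, let
$$\mu=\mu_0+M(f_1+\dots+f_m+a_1h).$$
This vector lies in the span of the true columns.

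Suppose that $|S|\le s$ and that $S$ contains $c(S)$ complete pairs. Then $c(S)\le m+1\le K-1$. The limiting span of $S$ has a basis consisting of

* the vectors $w_i$ of the pairs that $S$ meets;
* the vectors $f_1,\dots,f_{c(S)}$;
* the limits of the unpaired columns of $S$, which are among $h,h',x,d_2,\dots,d_q$.

Call $\pi(S)=\min(c(S),m)+\mathbf 1\{h\in S\}$ the *score* of $S$. Its maximum is $m+a_1$.

**Step 4: the margin.** Let $S$ have true part $A$ and $t\ge1$ false variables. If $A$ has maximal score, it consists of $m$ complete pairs, plus $h$ when present. Then $t=1$, and (5) gives $\mathfrak m(S)\ge b/\sqrt2$.

Otherwise the score of $A$ can be raised by adding at most $t$ true variables. This is clear if $h$ is present but missing from $A$, or if $t\ge2$. In the remaining case $A\setminus\{h\}$ has $2m$ elements. At most $2m-2$ of them lie in complete pairs and at most one is $h'$, so $A$ contains half of a pair, which we complete.

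Raising the score adds a direction with signal $M$, whereas $\|(P_S-P_A)\mu\|\le\|\mu_0\|$. Hence $\mathfrak m(S)\ge(M-\|\mu_0\|)/\sqrt s$. For large $M$ we obtain $\mathfrak m_*\ge b/\sqrt2$.

**Step 5: failure.** Fix $\xi\in\mathcal E$, with $|\langle\xi,h'\rangle|\le b/2$ if $h'$ is present. These conditions hold whp. Let $S_0$ consist of the $m$ pairs indexed by $I$, the column $h$ when present, and the false column with limit $x$. It has size $s$ and maximal score.

Since $\|P_Sy\|^2=M^2\pi(S)+O(M)$, the set $S_0$ beats all sets of lower score when $M$ is large. A clean $s$-set of maximal score consists of $m$ pairs, $h$ when present, and either half of another pair or $h'$. By (6), $S_0$ strictly beats these sets too, because $h'$ contributes at most $b^2/4$.

By Fatou's lemma we can choose a deterministic $M$ that loses at most $1/p$ in probability. We then take $\tau$ small. ∎

## 5. Tools for Gaussian designs

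In this section $A\subseteq S^*$, and $T$ is a set of $t$ false variables. Put
$$R_j=\min_{|A|=j}L_A,\qquad R_j(T)=\min_{|A|=j}L_{A\cup T},\qquad H=s\log(ek/s).$$
There are at most $e^H$ subsets of $S^*$ of size at most $s$, and $\max(s,\log k)\le H\le k$. All best $s$-subsets are clean exactly when $R_{s-t}(T)>R_s$ for every $T$ with $1\le t\le s$.

We use four standard facts.

**(G1)** The probabilities $\mathbb P(\chi_d^2\ge du)$ for $u\ge1$ and $\mathbb P(\chi^2_d\le du)$ for $u\le1$ are at most $(ue^{1-u})^{d/2}$. In particular, $\sqrt{\chi_d^2}$ deviates from $\sqrt d$ by $\sqrt{2x}$ in a given direction with probability at most $e^{-x}$.

**(G2)** Suppose that $w\ge0$, $\liminf\zeta>0$ and $w+\zeta\to\infty$. By (G1), for all $d\ge1$,
$$\mathbb P\{\chi_d^2\ge d(w+\zeta)^2\}\le(\omega e^{-w^2/2})^d,\qquad\omega=(w+\zeta)e^{1/2-\zeta(w+\zeta)/2}\to0.$$

**(G3)** For $d\le n$, the singular values of an $n\times d$ standard Gaussian matrix lie within $\sqrt d+\sqrt{2x}$ of $\sqrt n$ with probability at least $1-2e^{-x}$ [10, Theorem II.13].

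**(G4)** Fix $A$ and $T$ with $|A|=j$ and $j+t<n$. The vector $y-X_A\beta_A\sim N(0,v_jI)$ is independent of $X_{A\cup T}$. Hence $L_{A\cup T}/v_j\sim\chi^2_{n-j-t}$ and $(L_A-L_{A\cup T})/v_j\sim\chi_t^2$, independently. Let $\hat\beta^{A,T}$ be the coefficients of $X_A$ in the least squares fit on $A\cup T$. Then $\|\hat\beta^{A,T}-\beta_A\|^2/v_j$ has Hotelling's law $\chi_j^2/\chi^2_{n-j-t+1}$.

The next lemma is the key step. It is a leave-out argument in which adding $t$ false columns acts like deleting $t$ observations. It lets us avoid the union bound over true parts that produces $\log N$ in Theorem 1.

**Lemma 6.** Fix $j$ and $T$ with $j+t<n$. Let $\hat A$ attain $R_j(T)$, and let $\hat b$ be $\hat\beta^{\hat A,T}$ padded with zeros. Then
$$R_j-R_j(T)\le\|P_T(y-X\hat b)\|^2.$$
Moreover,
$$\|P_T(y-X\hat b)\|^2=(\sigma^2+\|\beta-\hat b\|^2)Z,\qquad\|P_TX\hat b\|^2=\|\hat b\|^2Z',$$
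where $Z$ and $Z'$ each have law $\chi_t^2$.

*Proof.* We have $R_j\le\|y-X\hat b\|^2=R_j(T)+\|P_T(y-X\hat b)\|^2$.

Condition on $X_T$. The vector $\hat b$ minimizes $\|(I-P_T)(y-Xb)\|$ over $j$-sparse vectors supported in $S^*$. It is therefore a function of $(I-P_T)[X_{S^*},\xi]$, which is independent of $P_T[X_{S^*},\xi]$. Conditioning also on $\hat b$ gives the two laws. ∎

**Lemma 7.** If $q\to\infty$, then whp
$$\|\hat\beta^{A,T}-\beta_A\|^2\le18\,v_0(H+t\lambda^2)/n$$
for all $A,T$ with $t\ge1$, $|A|+t\le s$ and $H+t\lambda^2\le n/100$.

*Proof.* Apply (G1) with $x=2(H+t\lambda^2)$ to the ratio in (G4). Except with probability $2e^{-x}$, the numerator is at most $9(H+t\lambda^2)$ and the denominator is at least $n/2$. The total failure probability is at most $\sum_{t\ge1}2e^Hq^te^{-2H}q^{-4t}\to0$. ∎

## 6. Proof of Theorem 3

Put
$$a=\sqrt{n/v_s},\qquad\delta=\sqrt{H/n},\qquad\psi=s^{-1}\log(1+s/v_s)\ge1/v_0.$$
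The hypotheses give $k=O(q)$ and $v_0\asymp v_s\gtrsim k$. In both parts of the theorem $n\gtrsim k$, so $z/\sqrt n\to0$. By passing to subsequences, we may assume one of two cases.

**Case I: $s/k\to0$.** Then $z\to\infty$ and $\lambda/\Delta=1+z/\Delta=O(z)$. Since $H/k=e^{-z^2/2}(1+z^2/2)$,
$$z^CH/k\to0\quad\text{for every fixed }C.\tag{7}$$
Also $n_2\le v_0\Delta^2\sim n_1$.

**Case II: $s/k\to\alpha\in(0,1)$.** Then $z=O(1)$ and $\Delta\sim\lambda\to\infty$.

In Case I, and in Case II when $n/k\to\infty$, we have
$$\delta(1+z)\to0.\tag{8}$$

### 6.1 The gain from a true variable

The next lemma adapts to best subsets the order-statistic picture in [8].

**Lemma 8.** If $n\ge n_1$, then $\displaystyle\min_{j<s}\sqrt{(R_j-R_{j+1})/v_s}\ge a+z-o_P(a)$.

*Proof.* Here $a\ge\Delta$, and (8) holds. By (G3) with $x=4H$ and a union bound over at most $e^{3H}$ sets, whp
$$\|X_D^\top X_D/n-I\|=O(\delta)\quad\text{for all }D\subseteq S^*\text{ with }|D|\le3s.\tag{9}$$

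Given $y$, the vector $X_{S^*}^\top y/\|y\|$ is Gaussian with mean $\|y\|\mathbf 1/v_0$ and covariance $I-\mathbf 1\mathbf 1^\top/v_0$. Adding an independent $N(0,1/v_0)$ multiple of $\mathbf 1$ to its centred part produces $g\sim N(0,I_k)$. Thus
$$c_i:=\frac{X_i^\top y}{\sqrt{nv_s}}=\kappa\Big(\kappa'a+\sqrt{v_0/v_s}\;g_i\Big),\qquad i\in S^*,$$
where $\kappa,\kappa'=1+O_P(n^{-1/2})$ do not depend on $i$.

Choose $s'\le2s$ with $s'-s\gtrsim s$ and $\limsup s'/k<1$. Let $B$ index the $s'$ largest $g_i$. We claim that
$$\min_{i\in B}c_i\ge a+z-o_P(a).\tag{10}$$
In Case I, for fixed $u>0$, the number of $g_i\ge z-u$ is binomial with mean $se^{z^2/2}\,\mathbb P(g_1\ge z-u)\gg s$. So $\min_Bg_i\ge z-o_P(1)$. In Case II, $\min_Bg_i$ and $z$ are $O_P(1)$, while $a\to\infty$. This proves (10).

By (G1), whp $\|g_A\|\le3\sqrt H$ for all $|A|\le s$. Hence $\|c_A\|=O_P(\sqrt s\,(a+z))$ uniformly.

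Take any $A$ with $|A|<s$. By (9),
$$\|X_{B\setminus A}^\top P_Ay\|\le\|X_{B\setminus A}^\top X_A\|\,\|(X_A^\top X_A)^{-1}\|\,\|X_A^\top y\|=O(\delta)\sqrt{nv_s}\,\|c_A\|.$$
Since $|B\setminus A|\gtrsim s$, some $i\in B\setminus A$ has
$$|X_i^\top P_Ay|/\sqrt{nv_s}=O_P(\delta(a+z))=o_P(a).$$
For this $i$, by (8)–(10),
$$\sqrt{L_A-L_{A\cup\{i\}}}\ge\frac{X_i^\top(I-P_A)y}{\|X_i\|}\ge\sqrt{v_s}\,(a+z-o_P(a)).$$
The error term is uniform in $A$. Apply this to a set attaining $R_j$. ∎

### 6.2 Sufficiency

Put $\zeta=(\sqrt{1+\epsilon}-1)\Delta/4$, so that $a\ge\Delta+4\zeta$. By Lemma 8, whp
$$R_j-R_{j+t}\ge t\,v_s(\lambda+3\zeta)^2\qquad\text{whenever }j+t\le s.\tag{11}$$

**Case I.** For fixed $T$ we have $\|P_Ty\|^2/v_0\sim\chi_t^2$. There are at most $q^t$ sets $T$ of size $t$, and $O(q)$ values of $j$. By Lemma 6 and (G2), whp for all $j$ and $T$ with $j+t\le s$,
$$\|P_Ty\|\le\sqrt{tv_0}\,(\lambda+\zeta),\qquad\|P_TX\hat b\|\le3\lambda\sqrt t\,\|\hat b\|.$$
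The second bound uses (G2) with $w=2\lambda$ and slack $\lambda$.

Since $n\gtrsim k\Delta^2$, we have $(H+s\lambda^2)/n=O(z^2H/k)\to0$. Lemma 7 therefore gives, uniformly,
$$\|\hat b\|^2/v_0\le2s/k+36(H+s\lambda^2)/n=O(z^2H/k).$$
By (7) and $\lambda=O(z\Delta)$, both $\lambda\|\hat b\|/\sqrt{v_s}$ and $\lambda(\sqrt{v_0/v_s}-1)$ are $o(\Delta)$. Lemma 6 and the triangle inequality now give
$$R_j-R_j(T)\le t\,v_s(\lambda+2\zeta)^2.\tag{12}$$
With (11), this shows that $R_j(T)>R_{j+t}$ whenever $t\ge1$ and $j+t\le s$. This is the simultaneous statement.

**Case II, $t\le\gamma k$.** Here $\gamma>0$ is a small constant and $j=s-t$. By Lemma 6 and (G2), whp for all such $T$,
$$R_j-R_j(T)\le(\sigma^2+\|\beta-\hat b\|^2)\,t(\lambda+\zeta)^2.$$
Since $n\gtrsim k\lambda^2$, Lemma 7 gives
$$\sigma^2+\|\beta-\hat b\|^2=v_s+t+\|\hat\beta^{\hat A,T}-\beta_{\hat A}\|^2\le v_s(1+C\gamma+o(1)),$$
with $C$ independent of $\gamma$. As $\zeta\asymp\lambda$, a small enough $\gamma$ yields (12). Hence $R_{s-t}(T)>R_s$.

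**Case II, $t>\gamma k$.** Lemma 8 gives $R_{s-t}-R_s\ge(1-o_P(1))nt$. Comparison with one fixed clean set gives $R_s\le(1+o_P(1))nv_s$. By concavity of the logarithm, uniformly in $t\le s$,
$$\log(R_{s-t}/R_s)\ge(1-o_P(1))\,t\psi.\tag{13}$$

Put $d=n-s\sim n$, and fix $\rho\in(0,1)$ with $(1-\rho)^2(1+\epsilon)>1$. For $|A|=s-t$, (G4) shows that $Q=L_A/L_{A\cup T}$ is stochastically smaller than the reciprocal of a $\mathrm{Beta}(d/2,t)$ variable. Therefore
$$\mathbb EQ^{(1-\rho)d/2}\le\prod_{i=0}^{t-1}\frac{d/2+i}{\rho d/2+i}\le\rho^{-t}.$$
The number of pairs $(A,T)$ is at most $2^k(eq/t)^t\le(C_\gamma q/s)^t$. By Markov's inequality, the probability that some pair has $\log Q\ge(1-\rho)t\psi$ is at most
$$\sum_{t\ge1}\Big(C_\gamma\rho^{-1}\exp\big\{\log(q/s)-(1-\rho)^2d\psi/2\big\}\Big)^t.\tag{14}$$

We have $n\psi\ge n/v_0\to\infty$. Since $z=O(1)$, the condition $n\ge(1+\epsilon)n_2$ gives
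$$\log(q/s)\le(1+o(1))\frac{n\psi}{2(1+\epsilon)}.$$
This also holds when $q\le k$, because the left side is then bounded above. So (14) tends to zero. Whp $R_{s-t}(T)\ge R_{s-t}e^{-(1-\rho)t\psi}$ for all these $T$, and this exceeds $R_s$ by (13). Part (a) is proved.

### 6.3 Necessity

Put $\zeta=\epsilon'\Delta$, where $\epsilon'>0$ is a small constant chosen below.

Let $d\in\{n-s,n-s+1\}$. Then $d\ge\epsilon k$ and $n/d\le1+1/\epsilon$. By (G1), there is $\rho_0=\rho_0(\epsilon)\in(0,1)$ such that
$$\mathbb P(\chi_d^2\le\rho^2n)\le e^{-2H},\qquad\text{where now }\rho=\max(\rho_0,1-3\delta).$$
Combine this with (G4), with (G2) for $w=z$, and with (G1). A union bound shows that whp all clean $s$-sets $A$ and all $i\in S^*$ satisfy
$$L_A\ge\rho^2nv_s,\qquad\|\hat\beta^{A,\emptyset}-\beta_A\|\le\frac{\sqrt s\,(z+\zeta)}{\rho a},\qquad\|X_i\|\le(1+2\delta)\sqrt n.\tag{15}$$

We also use a greedy step. Let $r\ne0$ be independent of $m$ false columns. Regress $r$ on the column having the largest inner product with it, and call the residual $r'$. By rotation invariance,
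$$\|r\|^2/\|r'\|^2=1+G^2/Y,\tag{16}$$
where $G$ is the maximum of $m$ independent standard normals and $Y\sim\chi^2_{n-1}$. As $m\to\infty$, $G=\sqrt{2\log m}+o_P(1)$.

After passing to a subsequence, one of the following two situations holds.

**(i) $n\le(1-\epsilon/2)n_1$.** We show that one false variable improves on every clean set. Single swaps are used for exact recovery in [11].

Let $A$ attain $R_s$. By (15), some fitted coefficient satisfies $|\hat\beta_i|\le1+(z+\zeta)/(\rho a)$. Deleting that variable raises the loss by at most $\hat\beta_i^2\|X_i\|^2$. Hence
$$\sqrt{n(R_{s-1}/R_s-1)}\le(1+2\delta)\rho^{-2}(a+z+\zeta).\tag{17}$$
The prefactor is bounded by a constant $C_\epsilon$. Choose $\epsilon'$ so small that $a+z\le\lambda-4\zeta$ and $(C_\epsilon+3)\epsilon'<1$.

The right side of (17) is then eventually at most $\lambda-2\zeta$. Indeed, if (8) holds, it is at most $\lambda-3\zeta+O(\delta\lambda)$, and $\delta\lambda=\delta z+\delta\Delta=o(\Delta)$. Otherwise, along a further subsequence, we are in Case II with $n=O(k)$. Then $a+z=O(1)$, so the right side is at most $C_\epsilon\zeta+O(1)\le\lambda-2\zeta$.

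The residual of the best clean $(s-1)$-set is independent of the false columns. By (16) with $m=q$, some unclean $s$-set $S$ satisfies
$$\sqrt{n(R_{s-1}/L_S-1)}\ge G\sqrt{n/Y}\ge\lambda-o_P(\Delta).$$
Here we used $\lambda/\sqrt n=(z+\Delta)/\sqrt n=o(\Delta)$. Thus $L_S<R_s$ whp.

**(ii) $n>(1-\epsilon/2)n_1$.** We show that a wholly false set wins.

Now $n^*=n_2$, and $n_2/n_1$ is bounded below by a constant greater than $1$. So we are in Case II. It follows that $n/v_0\to\infty$, $\log q=o(n)$ and $\rho\to1$. From $n_1\le n_2\le2v_0\log(q/s)$ we get $q/s\to\infty$. From $n\le(1-\epsilon)n_2$ we get
$$n\psi\le2(1-\epsilon)\log(q/s).\tag{18}$$

For a fixed clean $s$-set $A$, we have $\|X_A\beta_A\|^2/s\sim\chi_n^2$ and $\|P_A(y-X_A\beta_A)\|^2/v_s\sim\chi_s^2$. By (G1) with $x=2k$, whp all such sets satisfy
$$\|P_Ay\|\le\sqrt s\,(\sqrt n+2\sqrt k)+3\sqrt{kv_s}=(1+o(1))\sqrt{sn}.$$
Together with (15), this gives
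$$\log(\|y\|^2/R_s)\le(1+o(1))\,s\psi.\tag{19}$$

We now use a version of the successive encoder for sparse regression codes [12]. Take $s$ disjoint blocks of $\lfloor q/s\rfloor$ false columns. Starting from $y$, apply the greedy step to each block in turn. This selects a false $s$-set $T$ with
$$\log\frac{\|y\|^2}{L_T}\ge\frac{2\log(q/s)}n\sum_{j=1}^sW_j,\qquad W_j=\frac{n\log(1+G_j^2/Y_j)}{2\log(q/s)}.$$
The $W_j$ are nonnegative and identically distributed, and they tend to $1$ in probability. Hence $\mathbb E(1-W_j)_+\to0$, and their average is at least $1-o_P(1)$. By (18),
$$\log(\|y\|^2/L_T)\ge(1-o_P(1))\,s\psi/(1-\epsilon).$$
Comparison with (19) gives $L_T<R_s$ whp. ∎

## 7. Proofs of Theorem 4 and Corollary 5

**Theorem 4(a).** Put $w=\sqrt{2\log(qk)}\ge\lambda$. Since $n\ge kw^2$, (G3) gives $\|X_{S^*}^\top X_{S^*}/n-I\|=o_P(1)$.

Let $\tilde\beta$ be the least squares fit on $S^*$. Given $X$, its errors are Gaussian with variances at most $(1+o_P(1))\sigma^2/n$. Therefore
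$$\sqrt n\min_i|\tilde\beta_i|\ge\sqrt n-(1+o_P(1))\,\sigma\big(\sqrt{2\log k}+O_P(1)\big)\ge(1+\epsilon-o_P(1))\sqrt{v_0}\,w.$$

For $A\subsetneq S^*$ and $B=S^*\setminus A$,
$$X_B^\top(I-P_A)y=X_B^\top(I-P_A)X_B\,\tilde\beta_B.$$
The matrix on the right is a Schur complement of $X_{S^*}^\top X_{S^*}$, so its smallest eigenvalue is at least $(1-o_P(1))n$, uniformly in $A$. Some coordinate on the left therefore has magnitude at least $(1-o_P(1))n\min_i|\tilde\beta_i|$. Adding that variable shows that whp
$$R_j-R_{j+1}\ge(1+\epsilon)v_0w^2\qquad\text{for all }j<k.\tag{20}$$

Put $\gamma=\epsilon/200$ and consider $j+t\le k$. For $t\le\gamma k$ there are at most $kq^t\le e^{tw^2/2}$ pairs $(j,T)$. Lemma 6, Lemma 7 with $s=k$, and (G2) with $\zeta=1$ give, whp for all of them,
$$R_j-R_j(T)\le(1+18\gamma+o(1))\,t\,v_0(w+1)^2.$$
For $t>\gamma k$ there are at most $(2^{1/\gamma}q)^t$ pairs $(A,T)$. By (G4) and (G2), whp all of them satisfy $L_A-L_{A\cup T}\le t\,v_0(\lambda+1)^2$.

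In both ranges $R_j-R_j(T)<(1+\epsilon)t\,v_0w^2$. By (20), $R_j(T)>R_{j+t}$. ∎

**Theorem 4(b).** If $n\le k$, every set of size $n$ has zero loss almost surely, so some best subset of that size is unclean. If $n>k$, take $s=\lceil\epsilon k/2\rceil$. Then $n\ge s+k/3$ eventually, and $n_1\ge(1-\epsilon/2-o(1))\,2v_0\log q$. Theorem 3(b) applies with a smaller $\epsilon$. ∎

**Corollary 5.** For part (a), let $n/v_0\to a_0^2$ and take $s=\lceil e^{u\lambda}\rceil$ with $u>0$ fixed. Then $s=o(k)$ and
$$\Delta=\frac{2\log(qs/k)}{\lambda+z}\to u,\qquad\frac n{n^*}\to\frac{a_0^2}{u^2}.$$
Also $n-s\gtrsim k$. By Theorem 3, whp $s_{\rm first}>s$ if $u<a_0$, and whp $s_{\rm first}\le s$ if $u>a_0$.

For part (b), take $s=\lceil p^\phi\rceil$ with $0<\phi<\vartheta$. Then $n/n^*\to r/(1-\sqrt{\vartheta-\phi})^2$. This limit decreases in $\phi$ and equals $1$ at $\phi=\vartheta-(1-\sqrt r)^2$. Apply Theorem 3 on each side of that value. ∎
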